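\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bLambda}{\overline{\Lambda}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\ttilt}{\mbox{\rm $\tau$-tilt}\,}
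\newcommand{\sttilt}{\mbox{\rm s$\tau$-tilt}\,}
\newcommand{\psttilt}{\mbox{\rm ps$\tau$-tilt}\,}

\begin{document}
\title[Tops of $\tau$-tilting modules]{Tops of $\tau$-tilting modules and the extremality of Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Adachi's correspondence between $\tau$-tilting modules and integer sequences from Nakayama algebras to arbitrary finite dimensional algebras. In the $\tau$-tilting finite case it becomes a surjection, and we determine all algebras for which it is a bijection. We also prove sharp lower bounds for the number of support $\tau$-tilting modules which depend only on the positions of the zeros in the Cartan matrix.
\end{abstract}
\maketitle

\section*{Introduction}

Support $\tau$-tilting modules \cite{AIR} parametrize functorially finite torsion classes and two-term silting complexes. They are also closely tied to bricks and semibricks \cite{DIJ,As1}. One of the first classification results for them is due to Adachi \cite[Theorem 1]{Ad}. He considered a Nakayama algebra $\Lambda$ with $n$ simple modules whose indecomposable projective modules have length at least $n$. He showed that taking tops identifies the set $\ttilt\Lambda$ of basic $\tau$-tilting modules with $\Z(n,n)$, where
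\[
\Z(n,m):=\{(a_1,\ldots,a_n)\in\NN^n\mid a_1+\cdots+a_n=m\}.
\]
He also put these sets in bijection with the set $\psttilt\Lambda$ of basic proper support $\tau$-tilting modules and with the triangulations of a punctured $n$-gon. Thus the set $\sttilt\Lambda$ of basic support $\tau$-tilting modules has $\binom{2n}{n}$ elements. For other Nakayama algebras he identified $\ttilt\Lambda$ with a subset of $\Z(n,n)$.

Later work treats further families of algebras. Asai \cite{As1} and Gao--Schiffler \cite{GS} counted (support) $\tau$-tilting modules over Nakayama algebras defined by a power of the arrow ideal. Asashiba--Mizuno--Nakashima \cite{AMN} and Aoki \cite{Ao} found the number $\binom{2n}{n}$ for all Brauer tree algebras. Kase \cite{K} characterized the algebras whose support $\tau$-tilting poset is that of a given Nakayama or Brauer tree algebra.

In this paper we remove both hypotheses of Adachi's theorem. Let $\Lambda$ be any algebra. We call a module \emph{almost basic} if each of its nonprojective indecomposable summands has multiplicity one. Let $\R_m(\Lambda)$ be the set of isomorphism classes of almost basic support $\tau$-tilting modules with $m$ indecomposable summands, counted with multiplicity. A \emph{marking} $t$ chooses a simple summand $S_{t(X)}$ of $\top X$ for each indecomposable $\tau$-rigid module $X$. The \emph{marked top} of a $\tau$-rigid module with indecomposable summands $X_1,\ldots,X_m$ is
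\[
\top_t(X_1\oplus\cdots\oplus X_m):=S_{t(X_1)}\oplus\cdots\oplus S_{t(X_m)},
\]
which we regard as an element of $\Z(n,m)$. Finally, let $I_\Lambda$ be the intersection of the annihilators of all bricks, an ideal studied in \cite{DIRRT}. We call $\Lambda$ \emph{essentially Nakayama} if $\Lambda/I_\Lambda$ is a Nakayama algebra.

\begin{mainthm}[Theorems \ref{surj} and \ref{equal}]\label{A}
Let $\Lambda$ be an arbitrary algebra with $n$ simple modules.
\begin{itemize}
\item[(1)] For every $m\ge0$ we have $\#\R_m(\Lambda)\ge\binom{n+m-1}{m}$. If $\R_m(\Lambda)$ is finite, then $\top_t:\R_m(\Lambda)\to\Z(n,m)$ is surjective for every marking $t$.
\item[(2)] The following are equivalent: equality holds in {\rm(1)} for all $m$; taking tops gives a bijection $\R_m(\Lambda)\to\Z(n,m)$ for all $m$; the algebra $\Lambda$ is essentially Nakayama.
\end{itemize}
\end{mainthm}

Adachi's condition on lengths says that all indecomposable projective modules are sincere. In this form it makes sense for every algebra, and it implies $\R_n(\Lambda)=\ttilt\Lambda$. His theorem is then the case of equality in a general inequality, and it has a converse. We write $\Lambda_n^r$ for the path algebra of the oriented $n$-cycle modulo all paths of length $r$.

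\begin{mainthm}[Theorems \ref{sincere} and \ref{converse}]\label{B}
Let $\Lambda$ be an algebra with $n$ simple modules.
\begin{itemize}
\item[(1)] If all indecomposable projective modules are sincere, then
\[
\#\ttilt\Lambda\ \ge\ \#\psttilt\Lambda\ \ge\ \binom{2n-1}{n},
\]
and there are at least $\binom nk^2$ semibricks with $k$ members. Moreover, $\#\sttilt\Lambda=\binom{2n}{n}$ holds if and only if $\Lambda/I_\Lambda\simeq\Lambda_n^n$.
\item[(2)] Taking tops gives a bijection $\ttilt\Lambda\to\Z(n,n)$ if and only if $\Lambda/I_\Lambda\simeq\Lambda_n^n$.
\end{itemize}
\end{mainthm}

The hypothesis in (1) means that the Cartan matrix has no zero entry. We obtain sharp bounds for two other kinds of Cartan matrices.

\begin{mainthm}[Theorems \ref{tree} and \ref{catalan}]\label{C}
Let $\Lambda$ be an algebra with $n$ simple modules.
\begin{itemize}
\item[(1)] If the Cartan matrix of $\Lambda$ has its zeros in the same positions as that of a Brauer tree algebra, then $\#\sttilt\Lambda\ge\binom{2n}{n}$.
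\item[(2)] If $e_i\Lambda e_j\neq0$ or $e_j\Lambda e_i\neq0$ for all $i,j$, then $\#\sttilt\Lambda$ is at least the Catalan number $C_{n+1}$. Equality holds if and only if $\Lambda$ is essentially Nakayama and exactly one of the two spaces is nonzero whenever $i\neq j$.
\end{itemize}
\end{mainthm}

For a Brauer tree algebra, the proof of (1) turns the count of \cite{AMN,Ao} into an explicit bijection with $\Z(n+1,n)$. For a Nakayama algebra, we write down the inverse of the bijection in Theorem \ref{A}. This gives a trace formula for the numbers of $\tau$-tilting and support $\tau$-tilting modules, with no condition on the lengths of the projective modules (Corollary \ref{trace}). We do not know whether the bound $\binom{2n}{n}$ holds for all connected symmetric algebras.

Theorem \ref{A} rests on a parity argument of Sperner type. The device of reading off the degree sequence of a bipartite tree from a well-chosen point is borrowed from Postnikov's work on root polytopes \cite[Section 12]{P} and from the multilabeled Sperner lemmas of Babson and Meunier--Su (see \cite{MS}).

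\subsection*{Notation}
All algebras are basic and finite dimensional over an algebraically closed field $K$, and all modules are finite dimensional right modules. Nakayama algebras need not be connected. We fix an algebra $\Lambda$ with a complete set $e_1,\ldots,e_n$ of primitive orthogonal idempotents, where $n\ge1$. The corresponding indecomposable projective, simple and indecomposable injective modules are $P_i$, $S_i$ and $E_i$. We write $\ell(M)$ for the length of $M$ and $|M|$ for the number of its nonisomorphic indecomposable summands. A semisimple module is identified with its sequence of multiplicities.

We put $\NN=\{0,1,2,\ldots\}$, $[i,j]=\{i,i+1,\ldots,j\}$ and $C_k=\frac1{k+1}\binom{2k}{k}$. The standard basis of $\RR^n$ is $\eps_1,\ldots,\eps_n$, and we set $\eps_0:=0$ and $\one:=\eps_1+\cdots+\eps_n$. The sum of the coordinates of $y\in\RR^n$ is denoted by $|y|$. Cardinalities are taken in $\NN\cup\{\infty\}$.

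\section{Preliminaries}

It will be convenient to use two-term complexes $X=(X^{-1}\to X^0)$ of projective modules, always taken to be minimal. Such a complex is \emph{presilting} if $\Hom(X,X[1])=0$ in the homotopy category. Its \emph{$g$-vector} $g(X)\in\ZZ^n$ is $[X^0]-[X^{-1}]$, where $[P_i]=\eps_i$. We identify a $\tau$-rigid module with its minimal projective presentation. The set $V(\Lambda)$ of isomorphism classes of indecomposable two-term presilting complexes then consists of the indecomposable $\tau$-rigid modules and $P_1[1],\ldots,P_n[1]$.

A \emph{facet} is an $n$-element subset of $V(\Lambda)$ whose direct sum is presilting. The facet of a support $\tau$-tilting module $M$ consists of the indecomposable summands of $M$ and the $P_i[1]$ with $Me_i=0$. This gives a bijection from $\sttilt\Lambda$ to the set $\Delta(\Lambda)$ of facets \cite[Section 3]{AIR}. For a facet $T$, let $p(T)$ and $q(T)$ be the numbers of its elements of the form $P_i$ and $P_i[1]$ respectively.

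\begin{proposition}[\cite{AIR}]\label{air}
The following hold.
\begin{itemize}
\item[(1)] Every $\tau$-rigid module belongs to $\add M$ for some $\tau$-tilting module $M$.
\item[(2)] For an idempotent $e$, a $(\Lambda/\langle e\rangle)$-module is $\tau$-rigid over $\Lambda/\langle e\rangle$ if and only if it is so over $\Lambda$. A $\tau$-rigid module $M$ has at least $|M|$ nonisomorphic composition factors, with equality if and only if it is support $\tau$-tilting.
\item[(3)] If $T$ is a facet and $X\in T$, then $T\setminus\{X\}$ lies in exactly two facets.
\item[(4)] If $X$ and $Y$ belong to one facet, then $\add X^0\cap\add Y^{-1}=0$.
\item[(5)] The $g$-vectors of the elements of a facet form a basis of $\ZZ^n$. A two-term presilting complex is determined by its $g$-vector.
\item[(6)] The map $X\mapsto\Hom_\Lambda(X,\Lambda)[1]$ induces bijections $V(\Lambda)\to V(\Lambda^{\op})$ and $\Delta(\Lambda)\to\Delta(\Lambda^{\op})$. It negates $g$-vectors and interchanges $p$ and $q$.
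\end{itemize}
\end{proposition}

The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if $\ttilt\Lambda$ is finite, or equivalently if $V(\Lambda)$ is finite. A \emph{brick} is a module with endomorphism algebra $K$. A \emph{semibrick} is a set of isomorphism classes of bricks with no nonzero morphisms between distinct members. For $T\subset V(\Lambda)$, let $C(T)$ be the cone spanned by the $g$-vectors of its elements.

\begin{proposition}\label{dij}
The following hold.
\begin{itemize}
\item[(1)] \cite{DIJ} We have $C(T)\cap C(T')=C(T\cap T')$ for all facets $T,T'$.
\item[(2)] \cite{DIJ,As1} The algebra $\Lambda$ is $\tau$-tilting finite if and only if it has finitely many bricks. In this case there are as many bricks as indecomposable $\tau$-rigid modules, and as many semibricks as facets.
\item[(3)] \cite{DIJ,As2} If $\Lambda$ is $\tau$-tilting finite, then the cones of the facets cover $\RR^n$.
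\end{itemize}
\end{proposition}

Let $\nu(\Lambda)$ be the number of pairs $(i,j)$ with $e_i\Lambda e_j\neq0$. For such a pair, the image of a nonzero morphism $P_i\to E_j$ has top $S_i$ and socle $S_j$. We fix a module $B_{ij}$ of minimal length with this top and this socle. The image of a nonzero endomorphism of $B_{ij}$ has the same top and socle, so $B_{ij}$ is a brick.

\begin{lemma}\label{bricks}
There are at least $\nu(\Lambda)$ bricks. If there are exactly $\nu(\Lambda)$, then every brick is uniserial with pairwise nonisomorphic composition factors, and $\Lambda$ is essentially Nakayama.
\end{lemma}

\begin{proof}
The bricks $B_{ij}$ are pairwise nonisomorphic, which gives the first assertion. Assume that there are no other bricks. We use the fact that a module is a brick if its top is simple and occurs only once as a composition factor.

The module $\rad B_{ij}$ has no composition factor $S_i$. Otherwise the image of a nonzero morphism $P_i\to\rad B_{ij}$ would contradict minimality. Hence all nonzero factor modules of $B_{ij}$ are bricks. They have simple socles, so $B_{ij}$ is uniserial. Since a brick is determined by its top and socle, these socles are pairwise nonisomorphic. This proves the second assertion. In particular $e_k(\rad\Lambda)e_k\subset I_\Lambda$ for all $k$, so the quiver of $\Lambda/I_\Lambda$ has no loops.

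If two arrows of this quiver started at the same vertex, there would be a brick of length three whose socle has length two. This is impossible. Dually, no two arrows end at the same vertex. Thus $\Lambda/I_\Lambda$ is Nakayama by \cite[V.3.2]{ASS}.
\end{proof}

\section{Tops of support $\tau$-tilting modules}

This section contains the proof of Theorem \ref{A}. We treat the combinatorial part separately, because it is used again in Subsection \ref{treesec}.

\subsection{A parity lemma}
Let $V$ be a set and let $\Delta$ be a possibly infinite family of $n$-element subsets of $V$. We assume that, for $x\in T\in\Delta$, the set $T\setminus\{x\}$ lies in exactly two members of $\Delta$.

\begin{definition}
An \emph{arrow system} is a pair of maps $t,s:V\to[0,n]$ such that $t(x)\neq s(x)$ for all $x\in V$ and
\[
t(T)\cap s(T)\subset\{0\}\qquad\text{for all }T\in\Delta.
\]
For $T\in\Delta$, let $Q_T$ be the quiver on the vertex set $[0,n]$ with an arrow $t(x)\to s(x)$ for each $x\in T$. We put
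\[
d(T):=\sum_{x\in T}\eps_{t(x)},\qquad J(T):=\{t(x)\mid x\in T,\ s(x)=0\}.
\]
We say that $T$ \emph{covers} $a\in\NN^n$ if the underlying graph of $Q_T$ is a tree and $a-d(T)\in\sum_{i\in J(T)}\NN\eps_i$. Let $c(a)$ be the number of $T\in\Delta$ which cover $a$.
\end{definition}

Thus every nonzero vertex of $Q_T$ is a source or a sink. Put $\phi(x):=\eps_{t(x)}-\eps_{s(x)}$, and let $C_\phi(T)$ be the cone spanned by the $\phi(x)$ with $x\in T$. These $n$ vectors form a basis of $\RR^n$ if and only if $Q_T$ is a tree.

Fix positive real numbers $\eta_1,\ldots,\eta_n$ with sum less than one such that $1,\eta_1,\ldots,\eta_n$ are linearly independent over $\QQ$. For $a\in\NN^n$, put
\[
\theta(a):=a-\one+(\eta_1,\ldots,\eta_n).
\]
This point is \emph{generic}: it lies in no proper subspace spanned by rational vectors.

\begin{lemma}\label{cover}
The set $T\in\Delta$ covers $a\in\NN^n$ if and only if $\theta(a)\in C_\phi(T)$.
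\end{lemma}

\begin{proof}
By genericity, either condition implies that $Q_T$ is a tree, so we assume this. Take $0$ as the root. For $v\in[1,n]$, let $D_v$ consist of $v$ and its descendants, and put $\sigma_v:=\sum_{w\in D_v}(a_w-1)$. Then
\begin{equation}\label{rec}
\sigma_v=a_v-1+\sum_{w\text{ a child of }v}\sigma_w.
\end{equation}
Let $x_v$ be the arrow between $v$ and its parent. The sum of the coordinates indexed by $D_v$ vanishes on $\phi(x)$ for $x\neq x_v$. On $\phi(x_v)$ it is $1$ if $v$ is a source and $-1$ if $v$ is a sink. On $\theta(a)$ it lies strictly between $\sigma_v$ and $\sigma_v+1$. Hence $\theta(a)\in C_\phi(T)$ is equivalent to
\begin{equation}\label{signs}
\sigma_v\ge0\ \text{ for all sources }v\neq0,\qquad \sigma_v\le-1\ \text{ for all sinks }v\neq0.
\end{equation}

Assume \eqref{signs}. The children of a sink $v\ne0$ are sources, so \eqref{rec} forces $\sigma_v=-1$, $a_v=0$, and $\sigma_w=0$ for all children $w$ of $v$. A source $v\neq0$ has $d(T)_v-1$ children, all of them sinks, so $\sigma_v=a_v-d(T)_v$. This number is nonnegative, and it vanishes unless the parent of $v$ is $0$. Therefore $T$ covers $a$.

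Conversely, assume that $T$ covers $a$. Induction from the leaves using \eqref{rec} gives $\sigma_v=-1$ for sinks and $\sigma_v=a_v-d(T)_v$ for sources. This implies \eqref{signs}.
\end{proof}

\begin{lemma}\label{parity}
Let $a\in\NN^n$ and $i\in[1,n]$. Assume that $C_\phi(T)$ meets the segment from $\theta(a)$ to $\theta(a+\eps_i)$ for only finitely many $T\in\Delta$. Then $c(a)\equiv c(a+\eps_i)\pmod 2$.
\end{lemma}

\begin{proof}
For $T\in\Delta$, let $L_T$ be the set of $(\lambda,u)\in\RR^T\times\RR$ which satisfy the equation
\[
\sum_{x\in T}\lambda_x\phi(x)=\theta(a)+u\eps_i
\]
and the $n+2$ inequalities $\lambda_x\ge0$, $u\ge0$, $u\le1$. At a point of $L_T$, at most one of these is an equality. Otherwise $\theta(a)$ or $\theta(a+\eps_i)$ would lie in the span of $n-1$ rational vectors.

Suppose that $L_T\neq\emptyset$. By genericity, the $\phi(x)$ and $\eps_i$ span $\RR^n$, so the equation defines a line. For $v\in[1,n]$, the $v$-th coordinate of $\sum\lambda_x\phi(x)$ is, up to sign, the sum of the $\lambda_x$ over the arrows at $v$. Since every arrow meets a nonzero vertex, $L_T$ is bounded. It cannot be a single point, as this would require two equalities. Hence it is a segment with two ends, and exactly one equality holds at each end. No equality holds at an interior point, since it would hold on the whole line and the ends would have two.

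The total number of ends of all $L_T$ is thus finite and even. By Lemma \ref{cover}, there are $c(a)$ ends with $u=0$ and $c(a+\eps_i)$ ends with $u=1$. An end of $L_T$ with $\lambda_x=0$ determines an end of $L_{T'}$, where $T'$ is the other member of $\Delta$ containing $T\setminus\{x\}$. This matches the remaining ends in pairs.
\end{proof}

\subsection{Marked tops and integer sequences}
We now take $V=V(\Lambda)$ and $\Delta=\Delta(\Lambda)$, as Proposition \ref{air}(3) allows. Extend a marking $t$ by $t(P_i[1]):=0$. Put $s(P_i):=0$, and for every other $X\in V(\Lambda)$ choose $s(X)$ with $P_{s(X)}\in\add X^{-1}$. By Proposition \ref{air}(4), the pair $(t,s)$ is an arrow system. We call such arrow systems \emph{standard}.

For a standard arrow system, $J(T)=\{i\mid P_i\in T\}$. Therefore the marked top identifies the almost basic modules with facet $T$ with the set $d(T)+\sum_{i\in J(T)}\NN\eps_i$. In particular, $c(a)$ counts the $M\in\R_{|a|}(\Lambda)$ such that $\top_tM=a$ and the quiver of the facet of $M$ is a tree.

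\begin{theorem}\label{surj}
Assume that $\R_m(\Lambda)$ is finite. Then $c(a)$ is odd for every standard arrow system and every $a\in\Z(n,m)$. In particular, $\top_t:\R_m(\Lambda)\to\Z(n,m)$ is surjective for every marking $t$.
\end{theorem}

\begin{proof}
For $y=\sum_{X\in T}\lambda_X\phi(X)$ with all $\lambda_X\ge0$, we have
\begin{equation}\label{sum}
|y|=\sum_{P_j\in T}\lambda_{P_j}-\sum_{P_j[1]\in T}\lambda_{P_j[1]}.
\end{equation}

(i) Let $m<n$. A module $M\in\sttilt\Lambda$ with $|M|\le m$ is $\tau$-rigid over some $\Lambda/\langle e\rangle$ with $m$ simple modules. By Proposition \ref{air}(1), it is a summand of an element of $\R_m(\Lambda)$. Hence only finitely many facets satisfy $q(T)\ge n-m$.

Let $b\in\NN^n$ with $|b|<m$, and let $y\in C_\phi(T)$ lie between $\theta(b)$ and $\theta(b+\eps_i)$. All coordinates of $y$ exceed $-1$, so $\lambda_{P_j[1]}<1$ whenever $P_j[1]\in T$. Now \eqref{sum} gives $-q(T)\le|y|<m-n+1$, that is, $q(T)\ge n-m$. Thus Lemma \ref{parity} applies along an increasing lattice path from $0$ to $a$, and $c(a)\equiv c(0)$. The only facet covering $0$ is $\{P_1[1],\ldots,P_n[1]\}$.

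(ii) Let $m\ge n$. Every facet with $p(T)>0$ is the facet of an element of $\R_m(\Lambda)$, so there are finitely many of them. If $|b|\ge n$, then $|y|>0$ for all $y$ between $\theta(b)$ and $\theta(b+\eps_i)$. By \eqref{sum}, such a point lies in $C_\phi(T)$ only if $p(T)>0$. Lemma \ref{parity} now gives $c(a)\equiv c(a+\one)\equiv c(\one)$. If $T$ covers $\one$, then no nonzero vertex of $Q_T$ is a sink, so $T=\{P_1,\ldots,P_n\}$. Hence $c(\one)=1$.
\end{proof}

Since $\#\Z(n,m)=\binom{n+m-1}{m}$, this proves Theorem \ref{A}(1).

\begin{example}
Let $\Lambda$ be the path algebra of $1\leftarrow2\to3$. Then $\R_2(\Lambda)$ consists of
\[
1\oplus1,\quad 3\oplus3,\quad 1\oplus3,\quad
\begin{smallmatrix}2\\1\end{smallmatrix}\oplus1,\quad
\begin{smallmatrix}2\\3\end{smallmatrix}\oplus3,\quad
\begin{smallmatrix}2\\1\end{smallmatrix}\oplus2,\quad
\begin{smallmatrix}2\\3\end{smallmatrix}\oplus2.
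\]
All six elements of $\Z(3,2)$ occur as tops, and $(0,2,0)$ occurs twice.
\end{example}

\subsection{The case of equality}
We next determine when the surjection above is a bijection.

\begin{theorem}\label{equal}
The following are equivalent:
\begin{itemize}
\item[(a)] Taking tops gives a bijection $\R_m(\Lambda)\to\Z(n,m)$ for all $m\ge0$.
\item[(b)] $\#\R_m(\Lambda)=\binom{n+m-1}{m}$ for all $m\ge0$.
\item[(c)] There are exactly $\nu(\Lambda)$ bricks.
\item[(d)] $\Lambda$ is essentially Nakayama.
\item[(e)] For each $X\in V(\Lambda)$ there are $i,j\in[0,n]$ with $g(X)=\eps_i-\eps_j$.
\end{itemize}
\end{theorem}

The proof uses a symmetry of condition (b).

\begin{lemma}\label{dual}
If $\Lambda$ satisfies {\rm(b)}, then $\Lambda$ is $\tau$-tilting finite and $\Lambda^{\op}$ satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
The first assertion follows from $\ttilt\Lambda\subset\R_n(\Lambda)$. Grouping modules by their facets, we obtain
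\[
\sum_{m\ge0}\#\R_m(\Lambda)\,z^m=\sum_{T\in\Delta(\Lambda)}z^{n-q(T)}(1-z)^{-p(T)}.
\]
So (b) amounts to the identity of rational functions
\[
\sum_{T\in\Delta(\Lambda)}z^{-q(T)}(1-z)^{-p(T)}=z^{-n}(1-z)^{-n}.
\]
By Proposition \ref{air}(6), substituting $1-z$ for $z$ gives the same identity for $\Lambda^{\op}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
The implication (a)$\Rightarrow$(b) is trivial, and (c)$\Rightarrow$(d) is Lemma \ref{bricks}.

(b)$\Rightarrow$(c): Compare cardinalities in Theorem \ref{surj}. For every standard arrow system, all $Q_T$ are trees and $\top_t:\R_m(\Lambda)\to\Z(n,m)$ is bijective.

Suppose that the top of an indecomposable $\tau$-rigid module $X$ contains $S_i$ and $S_j$ with $i\neq j$. Take markings $t,t'$ which differ only at $X$, with $t(X)=i$ and $t'(X)=j$. As $X$ is a summand of a $\tau$-tilting module,
\[
\sum_{M\in\R_n(\Lambda)}\top_tM-\sum_{M\in\R_n(\Lambda)}\top_{t'}M
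\]
is a positive multiple of $\eps_i-\eps_j$. But both sums equal the sum of all elements of $\Z(n,n)$, a contradiction. Thus each $X\in V(\Lambda)$ satisfies $X^0\in\add P_i$ for some $i$. By Lemma \ref{dual} and Proposition \ref{air}(6), it also satisfies $X^{-1}\in\add P_j$ for some $j$.

Let $X$ be a nonprojective indecomposable $\tau$-rigid module. Then $i\neq j$ and $e_i\Lambda e_j\neq0$, and $g(X)$ lies in the relative interior of the quadrant $F$ spanned by $\eps_i$ and $-\eps_j$. We claim that $X$ is determined by $(i,j)$. By Proposition \ref{dij}(3), each nonzero point of $F$ is a positive combination of $g$-vectors from one facet. These lie in $F$, since no cancellation occurs by Proposition \ref{air}(4). With Proposition \ref{dij}(1), this shows that $F$ is subdivided into cones $C(\{Y,Y'\})$, where $Y$ and $Y'$ lie in a common facet and have consecutive $g$-vectors in $F$. If the relative interior of $F$ contained two $g$-vectors of elements of $V(\Lambda)$, some $Q_T$ would therefore have two arrows $i\to j$. This proves the claim.

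Hence there are at most $\nu(\Lambda)$ indecomposable $\tau$-rigid modules. Proposition \ref{dij}(2) and Lemma \ref{bricks} give (c).

(d)$\Rightarrow$(e): Put $\bLambda:=\Lambda/I_\Lambda$, and note that $I_\Lambda\subset\rad\Lambda$. The Nakayama algebra $\bLambda$ satisfies (e), because its indecomposable modules are uniserial. The algebras $\Lambda$ and $\bLambda$ have the same bricks, so $V(\Lambda)$ and $V(\bLambda)$ are finite sets of the same size by Proposition \ref{dij}(2). It suffices to show that, for each $Y\in V(\bLambda)$, some element of $V(\Lambda)$ has $g$-vector $g(Y)$.

By Propositions \ref{dij}(3) and \ref{air}(5), there is a two-term presilting complex $X$ over $\Lambda$ with $g(X)=g(Y)$. The complex $X\otimes_\Lambda\bLambda$ is presilting, since every morphism from its term in degree $-1$ to its term in degree $0$ lifts to $\Lambda$. It has $g$-vector $g(Y)$, so it is isomorphic to $Y$. No nonzero summand of $X$ vanishes under $-\otimes_\Lambda\bLambda$, and hence $X$ is indecomposable.

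(e)$\Rightarrow$(a): The set $V(\Lambda)$ is finite, and there is a unique standard arrow system. It satisfies $\phi=g$ and $\top_t=\top$, so surjectivity follows from Theorem \ref{surj}. All $Q_T$ are trees by Proposition \ref{air}(5). If $M\in\R_m(\Lambda)$ has top $a$ and facet $T$, then $\theta(a)\in C(T)$ by Lemma \ref{cover}. By genericity and Proposition \ref{dij}(1), this determines $T$. Together with $a$, it determines $M$.
\end{proof}

\begin{example}
Let $N$ be a Nakayama algebra and $R$ a commutative local algebra. A nilpotent central element annihilates every brick, so $N\otimes_KR$ is essentially Nakayama. Thus the bijections in (a) exist for many algebras of wild representation type.
\end{example}

\subsection{Applications to Nakayama algebras}
In this subsection $\Lambda$ is a connected Nakayama algebra. We read indices modulo $n$ and number the vertices so that $P_i$ has composition factors $S_i,S_{i+1},\ldots$ from the top. Put $\ell_i:=\ell(P_i)$, so that $i+\ell_i$ is weakly increasing in $i\in\ZZ$.

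For $i<j\le i+\ell_i$, let $U(i,j):=P_i/\rad^{j-i}P_i$. If this module is not projective, then $\tau U(i,j)=U(i+1,j+1)$ \cite[V.4]{ASS}. Consequently, for nonprojective $U(i',j')$, we have $\Hom_\Lambda(U(i,j),\tau U(i',j'))\neq0$ if and only if
\begin{equation}\label{hom}
i'<i\le j'<j
\end{equation}
holds after translating $(i',j')$ by a multiple of $n$.

Extend $a\in\NN^n$ periodically, and define $H:\ZZ\to\ZZ$ by $H(0)=0$ and $H(k)-H(k-1)=a_k-1$. Such partial sums are used for $|a|=n$ in \cite[Section 2.3]{Ad}. For $r\in[1,a_i]$, put
\[
j(i,r):=\inf\{j>i\mid H(j)=H(i)-r\},\qquad
M_{i,r}:=U\bigl(i,\min\{j(i,r),i+\ell_i\}\bigr),
\]
where $\inf\emptyset=\infty$. Let $M(a):=\bigoplus_{i=1}^n\bigoplus_{r=1}^{a_i}M_{i,r}$.

\begin{theorem}\label{explicit}
For each $a\in\NN^n$, the module $M(a)$ is the unique almost basic support $\tau$-tilting module with top $a$. Taking tops identifies $\sttilt\Lambda$ with the set of $a\in\NN^n$ such that
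\begin{equation}\label{window}
\text{for each $i$ there is $l\in[1,\ell_i]$ with }a_i+a_{i+1}+\cdots+a_{i+l-1}\le l.
\end{equation}
\end{theorem}

\begin{proof}
The function $H$ decreases by at most one at each step. Hence $H(k)>H(i)-r$ for $i\le k<j(i,r)$, and $a_{j(i,r)}=0$ if $j(i,r)$ is finite. Since $r\le a_i$, we obtain
\begin{equation}\label{above}
H(k)\ge H(i-1)\qquad\text{for }i\le k<j(i,r).
\end{equation}
The finite values of $j(i,r)$ increase strictly with $r$, so $M(a)$ is almost basic. Its top is $a$.

Suppose that \eqref{hom} holds for two summands $U(i,j)$ and $U(i',j')$, the second one nonprojective. Since $a_{j'}=0<a_i$, we have $i<j'$. From $i'\le i-1<j'$ we get $H(i-1)>H(j')$, which contradicts \eqref{above} for $k=j'$. Thus $M(a)$ is $\tau$-rigid.

We now assign nonisomorphic summands to the nonisomorphic composition factors $S_v$ of $M(a)$. If $a_v>0$, take $M_{v,a_v}$. If $a_v=0$, choose $(i,r)$ with $i<v<\min\{j(i,r),i+\ell_i\}$. Let $i'\le v$ be maximal with $H(i'-1)\le H(v)$. By \eqref{above} and $a_v=0$, we have $i\le i'<v$. Maximality gives $v=j(i',r')$, where
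\[
1\le r':=H(i')-H(v)\le a_{i'}-1.
\]
Moreover $v<i+\ell_i\le i'+\ell_{i'}$. We take $M_{i',r'}=U(i',v)$. This summand determines $v$ modulo $n$ and is shorter than $M_{i',a_{i'}}$, so the assignment is injective. By Proposition \ref{air}(2), $M(a)$ is support $\tau$-tilting. Uniqueness follows from Theorem \ref{equal}.

Finally, $M(a)$ is basic if and only if each $i$ satisfies $a_i\le1$ or $j(i,a_i-1)<i+\ell_i$. This is condition \eqref{window}.
\end{proof}

Put $w_1:=1+z$ and $w_l:=C_{l-1}$ for $l\ge2$. Define $n\times n$ matrices $W$ and $W'$ by
\[
W_{ij}:=\begin{cases}w_{j-i}&(i<j\le i+\ell_i),\\0&(\text{otherwise}),\end{cases}
\qquad
W'_{ij}:=\begin{cases}w_{n+j-i}&(j\le i,\ n+j\le i+\ell_i),\\0&(\text{otherwise}).\end{cases}
\]
The next formula applies to all connected Nakayama algebras. Recurrences for algebras of type $A$ and for $\Lambda_n^r$ are given in \cite{Ad,As1,GS}.

\begin{corollary}\label{trace}
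We have
\[
\sum_{M\in\sttilt\Lambda}z^{n-|M|}=\operatorname{tr}\bigl((1-W)^{-1}W'\bigr).
\]
The values at $z=0$ and $z=1$ are $\#\ttilt\Lambda$ and $\#\sttilt\Lambda$ respectively.
\end{corollary}

\begin{proof}
By Theorem \ref{explicit}, we must count the solutions $a$ of \eqref{window} with weight $z^{n-|a|}$, and they all satisfy $|a|\le n$.

Let $|a|\le n$. Call $k\in\ZZ$ a \emph{cut} if $H(k)\le H(k')$ for all $k'<k$. Since $H(k+n)=H(k)+|a|-n$, the set of cuts is nonempty and $n$-periodic. The cut following $k$ is the least $k'>k$ with $H(k')\le H(k)$. Breaking the sequence $a$ after each cut, we get blocks of three kinds: the block $(0)$, the block $(1)$, and the blocks $(b_1,\ldots,b_l)$ with $l\ge2$, sum $l$, and $b_1+\cdots+b_k>k$ for $1\le k<l$. Conversely, in any $n$-periodic concatenation of such blocks the cuts are the ends of the blocks.

There are $C_{l-1}$ blocks of length $l\ge2$. Indeed, $b_l=0$, and $(b_1-1,b_2,\ldots,b_{l-1})$ is an arbitrary element of $\Z(l-1,l-1)$ whose $k$-th partial sum is at least $k$ for all $k$. The number of blocks $(0)$ in a period is $n-|a|$.

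If a block of length $l$ starts at $i$, then the condition at $i$ in \eqref{window} says $l\le\ell_i$. It implies the conditions at the other positions of the block, because $i+\ell_i$ is weakly increasing. Hence the solutions whose blocks start at $1\le i_1<\cdots<i_k\le n$ have total weight $W_{i_1i_2}\cdots W_{i_{k-1}i_k}W'_{i_ki_1}$. Summing over all choices gives the trace.
\end{proof}

\section{Lower bounds from the Cartan matrix}

In this section $\Lambda$ is again an arbitrary algebra. We prove Theorems \ref{B} and \ref{C}.

\subsection{Algebras with sincere projective modules}
We begin with the case in which the Cartan matrix has no zero entry.

\begin{theorem}\label{sincere}
Assume that all $P_i$ are sincere.
\begin{itemize}
\item[(1)] For $m\in[0,n]$, we have $\R_m(\Lambda)=\{M\in\sttilt\Lambda\mid |M|=m\}$. In particular, the latter set has at least $\binom{n+m-1}{m}$ elements.
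\item[(2)] $\#\ttilt\Lambda\ge\#\psttilt\Lambda\ge\binom{2n-1}{n}$.
\item[(3)] For any two $k$-element subsets $A,A'$ of $[1,n]$, there is a bijection $\pi:A\to A'$ such that $\{B_{i\pi(i)}\mid i\in A\}$ is a semibrick. In particular, there are at least $\binom nk^2$ semibricks with $k$ members.
\end{itemize}
\end{theorem}

\begin{proof}
(1) If $M\in\R_m(\Lambda)$ has a nonzero projective summand, then $M$ is sincere, so $|M|=n\ge m$. Hence all elements of $\R_m(\Lambda)$ are basic. The bound follows from Theorem \ref{surj}.

(2) Summing (1) over $m<n$ gives the second inequality. For the first one, we may assume that $\Lambda$ is $\tau$-tilting finite. For $J\subset[1,n]$, the facets containing all $P_j[1]$ with $j\in J$ correspond to the support $\tau$-tilting modules over $\Lambda/\langle\sum_{j\in J}e_j\rangle$. By Proposition \ref{air}(6), their number is unchanged when $\Lambda$ is replaced by $\Lambda^{\op}$. Inclusion--exclusion and another application of Proposition \ref{air}(6) give
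\[
\#\psttilt\Lambda=\#\psttilt\Lambda^{\op}=\#\{T\in\Delta(\Lambda)\mid p(T)>0\}.
\]
By sincerity, each facet with $p(T)>0$ is that of a $\tau$-tilting module.

(3) We construct a stable matching, in the sense of \cite{GaS}, by a greedy choice. For $r=1,\ldots,k$, choose $(i_r,j_r)\in A\times A'$ so that $\ell(B_{i_rj_r})$ is minimal subject to $i_r\notin\{i_1,\ldots,i_{r-1}\}$ and $j_r\notin\{j_1,\ldots,j_{r-1}\}$.

Let $r<r'$, and suppose that there is a nonzero morphism between $B_{i_rj_r}$ and $B_{i_{r'}j_{r'}}$ in either direction. Its image has top $S_i$ and socle $S_j$, where $(i,j)$ is $(i_r,j_{r'})$ or $(i_{r'},j_r)$. It is therefore a proper factor module or a proper submodule of $B_{i_rj_r}$. Thus $\ell(B_{ij})<\ell(B_{i_rj_r})$, although $(i,j)$ was available at step $r$. This is a contradiction. The resulting semibrick determines $A$ and $A'$, which gives the bound.
\end{proof}

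We can now describe all algebras for which Adachi's bijection holds.

\begin{theorem}\label{converse}
The following are equivalent:
\begin{itemize}
\item[(a)] Taking tops gives a bijection $\ttilt\Lambda\to\Z(n,n)$.
\item[(b)] All $P_i$ are sincere and $\#\ttilt\Lambda=\binom{2n-1}{n}$.
\item[(c)] All $P_i$ are sincere and $\#\sttilt\Lambda=\binom{2n}{n}$.
\item[(d)] $\Lambda/I_\Lambda\simeq\Lambda_n^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): The $\tau$-tilting module with top $n\eps_i$ is a sincere factor module of $P_i^n$, so $P_i$ is sincere.

(b)$\Rightarrow$(c): This follows from Theorem \ref{sincere}(2).

(c)$\Rightarrow$(d): By Proposition \ref{dij}(2), there are $\binom{2n}{n}=\sum_k\binom nk^2$ semibricks. Theorem \ref{sincere}(3) shows that there are exactly $n^2=\nu(\Lambda)$ bricks. By Lemma \ref{bricks}, the algebra $\Lambda/I_\Lambda$ is Nakayama and $\rad^n\Lambda\subset I_\Lambda$. Its indecomposable projective modules are sincere, since all $B_{ij}$ are modules over it. Hence it is $\Lambda_n^n$.

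(d)$\Rightarrow$(a): All $P_i$ are sincere, so $\R_n(\Lambda)=\ttilt\Lambda$ by Theorem \ref{sincere}(1). Now apply Theorem \ref{equal}.
\end{proof}

\subsection{Cartan matrices of Brauer tree shape}\label{treesec}
Let $G$ be a tree with vertex set $[0,n]$ and edges numbered $1,\ldots,n$. In this subsection we assume that
\begin{equation}\label{shape}
e_i\Lambda e_j\neq0\quad\Longleftrightarrow\quad\text{the edges $i$ and $j$ have a common endpoint.}
\end{equation}
Brauer tree algebras of $G$ satisfy this condition. When $G$ is a star, it says that all $P_i$ are sincere.

Color the vertices of $G$ black and white so that adjacent vertices have different colors. For $X\in V(\Lambda)$, we form a quiver $G_X$ from edges of $G$ and their endpoints. The edge $i$ is directed from black to white if $P_i\in\add X^0$, is directed from white to black if $P_i\in\add X^{-1}$, and is omitted otherwise. This quiver is nonempty and has no oriented cycles, so it has a source.

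\begin{theorem}\label{tree}
Assume \eqref{shape}. Choose a source $t(X)$ of $G_X$ for each $X\in V(\Lambda)$, and consider the map
\[
\Delta(\Lambda)\longrightarrow\Z(n+1,n),\qquad T\longmapsto\bigl(\#\{X\in T\mid t(X)=v\}\bigr)_{v\in[0,n]}.
\]
\begin{itemize}
\item[(1)] If $\Lambda$ is $\tau$-tilting finite, then this map is surjective. Hence $\#\sttilt\Lambda\ge\binom{2n}{n}$ in all cases.
\item[(2)] If $\Lambda$ is a Brauer tree algebra of $G$, then it is bijective.
\end{itemize}
\end{theorem}

The main point is the following lemma.

\begin{lemma}\label{conflict}
If $X$ and $Y$ belong to one facet, then no vertex is both a source of $G_X$ and a sink of $G_Y$.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a vertex. The edges of $G$ fall into branches at $v$, one for each edge incident with $v$. If $k$ and $l$ are in different branches, then \eqref{shape} shows that $\Hom_\Lambda(P_k,P_l)\neq0$ exactly when both are incident with $v$.

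Since $v$ is a source of $G_X$, all $P_k$ which occur in $X$ with $k$ incident with $v$ lie in the same degree. So the differential of $X$ has no components between different branches. As $X$ is indecomposable, $G_X$ lies in the branch of a single edge $i$ at $v$. Similarly, $G_Y$ lies in the branch of an edge $j$ at $v$. The degree of $P_i$ in $X$ differs from that of $P_j$ in $Y$, so $i\neq j$ by Proposition \ref{air}(4).

Interchanging $X$ and $Y$ if necessary, we may assume $P_i\in\add X^{-1}$ and $P_j\in\add Y^0$. Then $\Hom_\Lambda(X^{-1},Y^0)\neq0$, whereas $\Hom_\Lambda(X^0,Y^0)$ and $\Hom_\Lambda(X^{-1},Y^{-1})$ vanish. Hence $\Hom(X,Y[1])\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
(1) Let $s(X)$ be the end of a maximal directed path in $G_X$ starting at $t(X)$. It is a sink, so Lemma \ref{conflict} gives $t(T)\cap s(T)=\emptyset$ for every facet $T$. In particular $(t,s)$ is an arrow system. By Lemma \ref{parity}, the parity of $c(a)$ does not depend on $a\in\NN^n$.

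Let $T_0:=\{P_1,\ldots,P_n\}$ and $b:=d(T_0)$. The quiver $Q_{T_0}$ is an orientation of $G$, so $T_0$ covers $b$. By Lemma \ref{cover} and genericity, all coordinates of $\theta(b)$ in the basis $\phi(P_1),\ldots,\phi(P_n)$ are positive. Summing along the path from $t(X)$ to $s(X)$, we see that the coefficient of $\phi(P_i)$ in $\phi(X)$ can be positive only if $P_i\in\add X^0$. Thus, if $T$ covers $b$, then every $P_i$ occurs in degree $0$ in some element of $T$. Proposition \ref{air}(4) forces $T=T_0$. Hence $c(b)=1$, and $c(a)$ is odd for all $a$.

Now let $(a_0,\ldots,a_n)\in\Z(n+1,n)$, and take a facet $T$ covering $a=(a_1,\ldots,a_n)$. If $J(T)=\emptyset$, then $d(T)=a$. Otherwise $0\in s(T)$, so $0\notin t(T)$ and $|d(T)|=n\ge|a|$. Again $d(T)=a$. Therefore $T$ is mapped to $(a_0,\ldots,a_n)$.

(2) In this case $\#\Delta(\Lambda)=\binom{2n}{n}$ by \cite[Theorem 1.1]{AMN}, so the surjection in (1) is a bijection.
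\end{proof}

\subsection{A Catalan bound}
Our last bound is attained by the path algebra of the linearly oriented quiver of type $A_n$.

\begin{theorem}\label{catalan}
Assume that $e_i\Lambda e_j\neq0$ or $e_j\Lambda e_i\neq0$ for all $i,j\in[1,n]$.
\begin{itemize}
\item[(1)] There are at least $\frac1{n+1}\binom{n+1}{k}\binom{n+1}{k+1}$ semibricks with $k$ members. Moreover $\#\sttilt\Lambda\ge C_{n+1}$.
\item[(2)] We have $\#\sttilt\Lambda=C_{n+1}$ if and only if $\Lambda$ is essentially Nakayama and $\nu(\Lambda)=\binom{n+1}{2}$.
\end{itemize}
\end{theorem}

For $i\neq j$, let $B\{i,j\}$ be a shortest one among those of $B_{ij}$ and $B_{ji}$ which are defined, and let $\ell\{i,j\}$ be its length. A \emph{matching} of a set $J\subset[1,n]$ is a partition of $J$ into pairs. We call it \emph{orthogonal} if the corresponding bricks $B\{i,j\}$ form a semibrick. The next proof adapts the classical straightening of matchings \cite{RTW}.

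\begin{lemma}\label{match}
Every set $J\subset[1,n]$ with $2r$ elements has at least $C_r$ orthogonal matchings.
\end{lemma}

\begin{proof}
For a matching $\mu$ of $J$, define a polynomial and a weight by
\[
f_\mu:=\prod_{\{i<j\}\in\mu}(z_i-z_j),\qquad \omega(\mu):=\sum_{\{i,j\}\in\mu}2^{-\ell\{i,j\}}.
\]
A noncrossing matching is determined by the smaller entries of its pairs. So the $C_r$ noncrossing matchings give polynomials with distinct lexicographic leading monomials, and the $f_\mu$ span a $\QQ$-vector space of dimension at least $C_r$. We show that the orthogonal matchings already span it. By descending induction on the weight, it suffices to express $f_\mu$ through matchings of larger weight whenever $\mu$ is not orthogonal.

Let $B\to B'$ be a nonzero morphism between distinct bricks of $\mu$. Let $B$ have top $S_a$ and socle $S_b$, and let $B'$ have top $S_c$ and socle $S_d$. The four indices are distinct. The image has top $S_a$ and socle $S_d$, so
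\[
\ell\{a,d\}<\min\{\ell\{a,b\},\ell\{c,d\}\}.
\]
Moreover, $S_d$ is a composition factor of $B$, and $S_a$ is one of $B'$. Taking images of nonzero morphisms $P_d\to B$ and $B'\to E_a$, we get
\[
\ell\{b,d\}<\ell\{a,b\},\qquad \ell\{a,c\}<\ell\{c,d\}.
\]
Hence the weight increases strictly if the pairs $\{a,b\},\{c,d\}$ are replaced by $\{a,d\},\{b,c\}$ or by $\{a,c\},\{b,d\}$. The identity
\[
(z_a-z_b)(z_c-z_d)=(z_a-z_c)(z_b-z_d)-(z_a-z_d)(z_b-z_c)
\]
gives the required expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{catalan}]
(1) Take an orthogonal matching of $J$. Adding any set of simple modules $S_v$ with $v\notin J$ to its bricks gives a semibrick, and different choices give different semibricks. The first bound follows from Lemma \ref{match} and the expansion of the Narayana polynomial (see \cite{SU})
\begin{equation}\label{nar}
\sum_r\binom{n}{2r}C_r\,z^r(1+z)^{n-2r}=\sum_{k=0}^n\frac1{n+1}\binom{n+1}{k}\binom{n+1}{k+1}z^k.
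\end{equation}
Its value at $z=1$ is $C_{n+1}$. The second bound follows from Proposition \ref{dij}(2).

(2) If $\#\sttilt\Lambda=C_{n+1}$, then (1) shows that there are exactly $\binom{n+1}{2}$ bricks. Our hypothesis gives $\nu(\Lambda)\ge\binom{n+1}{2}$, so both conditions follow from Lemma \ref{bricks}.

Conversely, assume these conditions. By Theorem \ref{equal} and Lemma \ref{bricks}, the bricks are the simple modules and the $B\{i,j\}$. They are uniserial modules without repeated composition factors over the connected Nakayama algebra $\Lambda/I_\Lambda$. Place the vertices on a circle in the order given by its quiver. The composition factors of a brick then form the arc from its top to its socle.

If two bricks have the same top or the same socle, or if the top of one is the socle of the other, then there is a nonzero morphism between them. The same holds for $B\{a,b\}$ and $B\{c,d\}$ if the chords $ab$ and $cd$ cross. Indeed, an initial part of one arc is then a final part of the other. So every semibrick consists of the bricks of a noncrossing matching of some set $J$, together with simple modules outside $J$. By \eqref{nar}, there are at most $C_{n+1}$ semibricks.
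\end{proof}

\begin{example}
The self-injective algebra $\Lambda_{2r-1}^{r}$ satisfies the conditions in Theorem \ref{catalan}(2), so it has $C_{2r}$ basic support $\tau$-tilting modules. For $r=2,3,4$ this gives $14$, $132$ and $1430$, in agreement with the tables in \cite{GS}.
\end{example}

\begin{thebibliography}{DIRRT}
\bibitem[Ad]{Ad} T. Adachi, \emph{The classification of $\tau$-tilting modules over Nakayama algebras}, J. Algebra 452 (2016), 227--262.
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem[Ao]{Ao} T. Aoki, \emph{Brauer tree algebras have $\binom{2n}{n}$ two-term tilting complexes}, preprint.
\bibitem[As1]{As1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. 2020, no. 16, 4993--5054.
\bibitem[As2]{As2} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.
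\bibitem[AMN]{AMN} H. Asashiba, Y. Mizuno, K. Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, J. Algebra 551 (2020), 119--153.
\bibitem[ASS]{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. 2019, no. 3, 852--892.
\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.
\bibitem[GaS]{GaS} D. Gale, L. S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly 69 (1962), 9--15.
\bibitem[GS]{GS} H. Gao, R. Schiffler, \emph{On the number of $\tau$-tilting modules over Nakayama algebras}, SIGMA 16 (2020), 058.
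\bibitem[K]{K} R. Kase, \emph{From support $\tau$-tilting posets to algebras}, arXiv:1709.05049.
\bibitem[MS]{MS} F. Meunier, F. E. Su, \emph{Multilabeled versions of Sperner's and Fan's lemmas and applications}, arXiv:1801.02044.
\bibitem[P]{P} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. 2009, no. 6, 1026--1106.
\bibitem[RTW]{RTW} G. Rumer, E. Teller, H. Weyl, \emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932), 499--504.
\bibitem[SU]{SU} R. Simion, D. Ullman, \emph{On the structure of the lattice of noncrossing partitions}, Discrete Math. 98 (1991), 193--206.
\end{thebibliography}
\end{document}
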